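# Ice constants and the entropy of three-dimensional rhombus tilings and related integer solid partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy of codimension-one rhombus tilings in three dimensions has been known accurately only through extrapolated Monte Carlo data. We prove that the free-boundary entropy per tile satisfies $0.2037<\sigma_{free}\le\frac34\log\frac43=0.21576\ldots$ In particular, $\exp(2\sigma_{free})$ lies between the ice constants of Pauling and of Lieb. The upper bound holds because the lattice that carries solid partitions is a covering graph of the one that carries square ice. We also prove that the entropy of an octahedron of side $p$ falls short of $\sigma_{free}$ by at most $6/p$. This rules out the $\log(p)/p$ correction used in the earlier extrapolation. Without that term, the published data indicate $\sigma_{free}\simeq0.208$ instead of $0.214(2)$, and $\sigma_{free}/\sigma_{fixed}\simeq1.43$. These last two figures are estimates, not theorems.

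## I. Introduction

Random rhombus tilings are standard models of quasicrystals, and their configurational entropy is a candidate explanation for the stability of these alloys [1]. The simplest planar model, equivalent to plane partitions, is exactly solved. Its three-dimensional counterpart, the $4\to3$ tiling, is equivalent to solid partitions, and no solution is known.

The entropy of such tilings depends on the boundary even in the thermodynamic limit. In a hexagon, a typical tiling is frozen outside an arctic circle [2]. Linde, Moore and Nordahl conjectured that in a rhombic dodecahedron the unfrozen region is an octahedron [3]. To test this, Widom, Mosseri, Destainville and Bailly [4] computed the entropies of the dodecahedron and of the strain-free octahedron by Monte Carlo simulation, for sides $p\le10$. They extrapolated with corrections of order $\log(p)/p$ and $1/p$ and obtained
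$$\sigma_{free}=0.214(2),\qquad \sigma_{fixed}=0.145(3),\qquad \sigma_{free}/\sigma_{fixed}=1.48(3).$$
They attributed the logarithm in the octahedral data to a long-range influence of the boundary.

Later rigorous work established the existence of the thermodynamic limits and a variational principle [5–7], but left the numerical values largely undetermined. Counting independent flips gives a lower bound on the entropy, and neglecting contacts between de Bruijn membranes gives an upper bound [8]. In three dimensions these arguments yield $0.173<\sigma_{free}<0.243$. Recent results on antichains in a grid are very precise in high dimension. In ours, the lower bound of Ref. [9], Theorem 1.1(ii), reads $\sigma_{fixed}>0.1227$, which corresponds to $0.184$ per tile of the octahedron.

The present paper confines $\sigma_{free}$ rigorously to an interval of width $0.012$, about five times narrower, and bounds its finite-size corrections. The main tool is an inequality of Ruozzi on covering graphs [10]. Passing to a cover lowers the entropy, and passing to a quotient raises it. Lower bounds from covers [10–12] and upper bounds from periodic identifications [13] are familiar in other lattice problems. The new observation is that one quotient of the $4\to3$ model is square ice, whose entropy is exactly known [14] and is very close to that of the tilings.

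Section II defines the boundary conditions and states the results. Section III proves them and then reexamines the data of Ref. [4]. Section IV discusses their consequences and limits.

## II. Partitions, tilings and boundary conditions

### A. Generalities

A *cell* is a point $x\in\mathbb Z^4$, standing for a unit hypercube. Cells are ordered coordinatewise, and $e_1,\dots,e_4$ are the unit vectors. A *stacking* in a set $Q$ of cells is a subset of occupied cells such that $x\in Q$ is occupied whenever some $x+e_i$ is. The visible faces of a stacking project along $(1,1,1,1)$ onto a $4\to3$ tiling. The stackings in a box are the boxed solid partitions.

The *level* of a cell is $\ell(x)=x_1+x_2+x_3+x_4$. The cells of level zero, which we call *sites*, form a face-centered cubic lattice $L$. The twelve neighbors of a site $y$ are $y+e_i-e_j$ with $i\ne j$. The vectors $d_i=e_i-e_4$, $i=1,2,3$, form a basis of $L$.

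A stacking in $\mathbb Z^4$ that stays at bounded distance from $L$ is described by its height function
$$u(y)=\max\{k:\ y+ke_4\text{ is occupied}\},\qquad y\in L.$$
The stacking rule becomes
$$u(y+d_i)\le u(y)+1,\qquad i=1,2,3.\tag{1}$$
We call such functions *admissible*.

### B. Boundary conditions

Let $B_p$ be the box $0\le x_1,x_2\le p-1$, $\;1-p\le x_3,x_4\le0$. Its stackings are the tilings of the rhombic dodecahedron of side $p$. They have $4p^3$ tiles and limiting entropy $\sigma_{fixed}$ per tile. The middle level of the box is the discrete octahedron
$$O_p=B_p\cap L,\qquad |O_p|=(2p^3+p)/3.$$

A cell of $B_p$ is on a lower (upper) wall if one of its coordinates takes its smallest (largest) value. The octahedral tilings of Ref. [4] are the stackings in which lower-wall cells of positive level are empty and upper-wall cells of negative level are occupied. This freezes eight pyramids of $(p-1)p(p+1)/6$ tiles each and leaves $4|O_p|$ tiles.

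It is convenient to extend this boundary condition to any finite $A\subset L$. The *shadow* of a cell is the set of sites comparable to it. Let $Q(A)$ be the set of cells whose shadow lies in $A$, and let $Z(A)$ be the number of stackings in $Q(A)$. Two properties follow from the definition.

1. If $x\in Q(A)$ has positive level, all $x-e_i$ belong to $Q(A)$. If it has negative level, all $x+e_i$ do.
2. Level zero of $Q(A)$ is $A$. Every other level $\ell$ has at most $|A|$ cells, because $x\mapsto x-\ell e_4$ injects it into $A$. It is empty if $|\ell|\ge|A|$, because a shadow then has more than $|A|$ sites.

A cell of $B_p$ of positive level lies outside $Q(O_p)$ exactly when it lies at or above a lower-wall cell of positive level. The symmetric statement holds at negative levels. Thus $Q(O_p)$ consists of the cells left free by the octahedral boundary, and the finite-size entropy tabulated in Ref. [4] is
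$$\sigma_{free}(p)=\frac{\log Z(O_p)}{4|O_p|}.$$

We also use strain-free periodic boundaries. Let $Y_M$ be the number of admissible functions on the torus $L/ML$, modulo additive constants. It is finite, because the increments along a closed line are at most 1 and sum to zero. The corresponding tilings have $4M^3$ tiles.

### C. Bounds on the free-boundary entropy

We shall prove that $\sigma_{free}(p)$ and $(\log Y_M)/4M^3$ have a common limit $\sigma_{free}$, and that
$$\boxed{\;0.20370\ldots=\frac1{16}\log\frac{833}{32}\ \le\ \sigma_{free}\ \le\ \frac34\log\frac43=0.21576\ldots\;}\tag{2}$$
We shall also prove that, for every $p\ge1$,
$$\boxed{\;0\ \le\ \sigma_{free}-\sigma_{free}(p)\ \le\ \frac6p\;}\tag{3}$$
The agreement of pinned and periodic boundaries in the limit belongs to the general theory [5,6]. What Eq. (3) adds is the sign and the rate.

A slightly weaker form of Eq. (2) is
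$$\frac32<e^{2\sigma_{free}}\le\left(\frac43\right)^{3/2}.$$
The two ends are Pauling's estimate [15] and Lieb's exact value [14] for the number of states per vertex of square ice.

## III. Covering graphs

### A. Inequalities

We use four published results. Below, $\vee$ and $\wedge$ denote pointwise maximum and minimum. A nonnegative function $\psi$ of binary variables is *log-supermodular* if $\psi(\eta)\psi(\eta')\le\psi(\eta\vee\eta')\psi(\eta\wedge\eta')$.

*The four functions theorem* [16] implies that summing a log-supermodular function over some of its variables leaves it log-supermodular. It also implies that two finite families $X,X'$ of integer-valued functions on a finite set satisfy
$$|X|\,|X'|\le|X\vee X'|\,|X\wedge X'|.\tag{4}$$

*Ruozzi's theorem* concerns a partition function $Z=\sum_\eta\prod_\alpha\psi_\alpha$ with binary variables and log-supermodular factors. A $k$-fold cover has $k$ copies of each variable and of each factor. The copies of a factor are attached bijectively to the copies of each of its variables. Theorem 4.1 of Ref. [10] states that
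$$Z_{cover}\le Z^k.\tag{5}$$

Corollary 4.2 of the same paper, which relies on Ref. [11], states that $\log Z$ is at least the Bethe functional
$$\sum_v\mathcal H(\tau_v)+\sum_\alpha\Big[\sum\tau_\alpha\log\psi_\alpha+\mathcal H(\tau_\alpha)-\sum_{v\in\alpha}\mathcal H(\tau_v)\Big].$$
Here $\mathcal H$ is the Shannon entropy, and the $\tau_\alpha$ are any probability distributions on the variables of the factors whose one-variable marginals $\tau_v$ are consistent.

Call a factor *balanced* if each of its variables has mean $1/2$ under $\tau_\alpha\propto\psi_\alpha$. If there are $n$ variables and all factors are balanced, this choice of $\tau_\alpha$ gives
$$Z\ge2^n\prod_\alpha\langle\psi_\alpha\rangle,\tag{6}$$
where $\langle\cdot\rangle$ is the uniform average.

*Shearer's inequality* [17] states that if a family of subsets covers each index of a random vector $k$ times, the entropies of the restrictions sum to at least $k$ times the entropy of the vector.

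*Lieb's theorem* [14] concerns the number $I(m,m')$ of orientations of an $m\times m'$ periodic square lattice with two incoming and two outgoing arrows at each vertex. As the even periods tend to infinity, one after the other,
$$I(m,m')^{1/mm'}\to(4/3)^{3/2}.\tag{7}$$

### B. Quotients and square ice

Let $\Lambda\subset L$ be a sublattice of finite index $N$. Fix a finite nonempty $A\subset L$ and put $K=|A|$. Let $G$ be the directed graph whose vertices are the classes modulo $\Lambda$ of cells with $|\ell|\le K$, with an arrow from $x$ to $x+e_i$. It has $N$ vertices on each level.

Let $Z_G$ count the stackings in $G$, that is, the sets of vertices that contain the tail of every arrow whose head they contain. The constraint on each arrow is a log-supermodular factor, so Eq. (5) applies to $G$. We claim that
$$Z(A)^N\le Z_G^{\,|A|}.\tag{8}$$

To prove this, take $N$ disjoint copies of the graph of $Q(A)$, translated by representatives of $L/\Lambda$, and project them onto $G$. By property 2, every vertex of $G$ has at most $|A|$ preimages, and exactly $|A|$ on level zero. Add new vertices until every fiber has size $|A|$. Above each arrow of $G$, the existing arrows form a partial matching of two fibers. Complete it to a perfect matching with new arrows. The result is an $|A|$-fold cover of $G$.

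Declare the new vertices of positive level empty and those of negative level occupied. There are none on level zero. Now consider a new arrow.

- If its head has positive level, property 1 shows that all old vertices in that fiber were already matched. The head is therefore new, hence empty.
- Otherwise its tail has negative level. By the same property the tail is new, hence occupied.

In both cases the new arrow imposes no constraint. Each of the $Z(A)^N$ stackings in the copies thus extends to a distinct stacking in the cover, and Eq. (5) gives Eq. (8).

We now choose $\Lambda$. Put $a=x_1-x_2$ and $b=x_3-x_4$. The map $x\mapsto(a,b,\ell)$ has kernel $\mathbb Z(1,1,-1,-1)$, and its image consists of the triples with $\ell\equiv a+b\pmod 2$. It sends the four unit vectors to
$$(\pm1,0,1),\qquad(0,\pm1,1).$$
Let $\Lambda$ consist of the sites with $a\in m\mathbb Z$ and $b\in m'\mathbb Z$, where $m,m'\ge4$ are even. Then $N=mm'/2$. The graph $G$ consists of columns of cells over the points $(a,b)$ of a periodic square lattice, and each cell rests on one cell in each of the four adjacent columns.

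Complete a stacking in $G$ by occupying all levels below $-K$. Each column is then filled up to a highest level $h(a,b)$, because the cell $(a,b,\ell+2)$ lies above $(a,b,\ell)$. For adjacent columns the stacking rule gives $h'\ge h-1$ and $h\ge h'-1$. Since $h$ and $h'$ have opposite parities,
$$|h-h'|=1.$$

This is the height function of square ice. Orient each dual edge so that the higher column is on its left. Around each plaquette there are two steps up and two steps down, so the ice rule holds. The arrows and the value $h(0,0)\in[-K-2,K]$ determine the stacking. Hence $Z_G\le(2K+3)\,I(m,m')$.

Insert this into Eq. (8) and let the periods grow with $A$ fixed. Equation (7) yields, for every finite $A$,
$$\log Z(A)\le3|A|\log\frac43.\tag{9}$$
For $A=O_p$, this is the upper bound of Eq. (2), valid at every size.

We also need the choice $\Lambda=ML$. A stacking in $G$ then gives an admissible function on the torus with values in $[-K-1,K]$, so $Z_G\le(2K+2)Y_M$. Therefore
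$$\frac{\log Z(A)}{|A|}\le\liminf_{M\to\infty}\frac{\log Y_M}{M^3}.\tag{10}$$

### C. Finite-size corrections

We now prove a converse to Eq. (10), with an error proportional to the surface. Let $A=O_p$ with $p\ge3$. Let $A^\circ$ be the set of sites whose twelve neighbors all lie in $A$, and let $\partial A=A\setminus A^\circ$. The set $A^\circ$ is a translate of $O_{p-2}$, so
$$|\partial A|=4(p-1)^2+2\le4p^2.$$
The set $\partial A$ is the union of the eight triangular faces of the octahedron. It is connected by nearest-neighbor steps.

For $\beta:\partial A\to\mathbb Z$, let $\Omega(\beta)$ be the number of functions on $A$ that equal $\beta$ on $\partial A$ and satisfy Eq. (1) within $A$. This number is finite, and $\Omega(\beta+1)=\Omega(\beta)$. Maxima and minima of admissible functions are admissible, so Eq. (4) gives
$$\Omega(\beta)\,\Omega(\beta')\le\Omega(\beta\vee\beta')\,\Omega(\beta\wedge\beta').\tag{11}$$

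**Flat boundaries.** We first check that
$$\Omega(0)\le Z(A).\tag{12}$$
Extend a function counted by $\Omega(0)$ by zero outside $A$. It remains admissible and defines a stacking in $\mathbb Z^4$.

Suppose that a cell $x$ of level $\ell\le0$ is empty. Every site $y$ in its shadow is then empty, so $u(y)<0$ and $y\in A$.

Suppose that a cell $x$ of level $\ell>0$ is occupied, and let $y$ be in its shadow. Some cell $y+e_j\le x$ is occupied, so $u(y+e_j-e_4)\ge1$. The site $y+e_j-e_4$ therefore lies in $A^\circ$, and again $y\in A$.

The stacking thus agrees with $\{\ell\le0\}$ outside $Q(A)$. It is determined by its restriction to $Q(A)$, which proves Eq. (12).

**Averaging boundaries.** Next we show that if $\beta_1+\dots+\beta_n=0$ at every boundary site, then
$$\prod_{j=1}^n\Omega(\beta_j)\le\Omega(0)^n.\tag{13}$$
The argument is a standard one in discrete convex analysis [18], and is related to cluster swapping [5].

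If the $\beta_j$ are not all zero, some pair satisfies $\beta_j-\beta_k\ge2$ at some site. Replace this pair by
$$(\beta_j-1)\vee\beta_k\qquad\text{and}\qquad\beta_j\wedge(\beta_k+1).$$
By Eq. (11) and invariance under adding constants, the product in Eq. (13) does not decrease. Where $\beta_j\le\beta_k$, the two values are exchanged. Elsewhere they become $\beta_j-1$ and $\beta_k+1$. The pointwise sum is unchanged, while the total sum of squares strictly decreases. After finitely many steps all the functions vanish, which proves Eq. (13).

**Entropy on the torus.** Choose $u$ uniformly among the $Y_M$ periodic configurations, with $M>2p$. By translation invariance, every height difference has mean zero. Thus $1-u(y+d_i)+u(y)$ is a nonnegative integer of mean 1. Its entropy is at most $2\log2$, the value for the geometric law. The difference across any pair of neighbors involves at most two such increments, so its entropy is at most $4\log2$.

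Fix $y_0\in\partial A$, and let $\beta$ be the restriction of $u-u(y_0)$ to $\partial A$. Revealing $\beta$ along a spanning tree of $\partial A$ gives
$$\mathcal H(\beta)\le4|\partial A|\log2.$$
Given $\beta$, there are at most $\Omega(\beta)$ possibilities for $u-u(y_0)$ on $A$. The functions $\beta$ arising from the $Y_M$ configurations sum to zero. By Eqs. (13) and (12), the mean of $\log\Omega(\beta)$ is therefore at most $\log Z(A)$.

The increments $g(y)=u(y+d_1)-u(y)$ for $y\in A^\circ$ are determined by height differences within $A$. Consequently
$$\mathcal H(g|_{A^\circ})\le\log Z(A)+4|\partial A|\log2.$$

The translates of $A^\circ$ cover each site of the torus $|A^\circ|$ times, so Shearer's inequality gives $\mathcal H(g)\le M^3\,\mathcal H(g|_{A^\circ})/|A^\circ|$. The field $g$, together with the $2M^2$ increments along $d_2$ and $d_3$ in one plane, determines $u$ up to a constant. Hence $\log Y_M\le\mathcal H(g)+4M^2\log2$, and
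$$\limsup_{M\to\infty}\frac{\log Y_M}{M^3}\le\frac{\log Z(A)+4|\partial A|\log2}{|A^\circ|}.\tag{14}$$

By Eq. (9), the bounds (10) and (14) differ by $O(1/p)$. The two limits announced in Section II C therefore exist and coincide. Equation (10) gives the first inequality in Eq. (3). Equation (14) gives
$$4\sigma_{free}|A|-\log Z(A)\le(4\log2+4\sigma_{free})\,|\partial A|\le3.64\,|\partial A|.$$
Dividing by $4|A|\ge8p^3/3$ gives the second inequality for $p\ge3$. For $p\le2$ it is trivial.

### D. Lower bound

Work on the torus with $M\ge4$ even. Keep only the stackings in which all levels $\ell\le-2$ are occupied and all levels $\ell\ge2$ are empty. This three-level restriction is classical in the enumeration of antichains (see Ref. [19] and references therein). The heights then take at most four values, so the number $Z_3$ of these stackings satisfies $Z_3\le4Y_M$.

Let $\eta(y)\in\{0,1\}$ be the occupation of a site. A cell of level 1 has two possible states if the four sites below it are occupied, and one otherwise. A cell of level $-1$ has two states if the four sites above it are empty, and one otherwise. These quadruples are the tetrahedra $T_+$ and $T_-$ of the lattice $L$. Therefore
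$$Z_3=\sum_\eta\ \prod_{T_+}\Big(1+\prod_{y\in T_+}\eta(y)\Big)\prod_{T_-}\Big(1+\prod_{y\in T_-}\big(1-\eta(y)\big)\Big).\tag{15}$$
Every factor is log-supermodular.

Use the cubic coordinates $r=(x_1+x_2,\,x_1+x_3,\,x_1+x_4)$, in which $L$ consists of the integer points with even coordinate sum. Call a site a *center* if all three coordinates are even. A quarter of the sites are centers, and each tetrahedron contains exactly one.

The eight tetrahedra at a center $c$ are indexed by $s\in\{\pm1\}^3$. Their other vertices form the triples
$$t_s=\{c+(s_1,s_2,0),\ c+(s_1,0,s_3),\ c+(0,s_2,s_3)\}.$$
The tetrahedron is of type $T_+$ if $s_1s_2s_3=1$ and of type $T_-$ otherwise. Summing Eq. (15) over $\eta(c)$ replaces these eight factors by the log-supermodular factor
$$f_c=\prod_{s_1s_2s_3=1}\Big(1+\prod_{t_s}\eta\Big)+\prod_{s_1s_2s_3=-1}\Big(1+\prod_{t_s}(1-\eta)\Big).$$

The four triples of either type partition the twelve neighbors of $c$. Hence
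$$\langle f_c\rangle=2\,(9/8)^4.$$
Each neighbor lies in a coordinate plane through $c$. The reflection in that plane exchanges the two types of tetrahedra. Combined with $\eta\to1-\eta$, it leaves $f_c$ invariant and reverses the occupation of that neighbor. So $f_c$ is balanced, and Eq. (6) gives
$$Z_3\ge2^{3M^3/4}\big[2\,(9/8)^4\big]^{M^3/4}=(9/4)^{M^3}.$$
This proves $e^{2\sigma_{free}}\ge3/2$.

As a check on the definitions, $Q(O_3)$ consists of 19 sites and the eight cells adjacent to the central one. Thus $Z(O_3)=2^{19}(9/8)^4$ and $\sigma_{free}(3)=0.179486$, in agreement with the value $0.17947(2)$ of Ref. [4].

**Rows of centers.** The bound improves if we merge factors. The centers form $M^2/4$ closed rows of $M$ centers parallel to the first cubic axis. Let $F$ be the product of the $f_c$ along one row, which we place on that axis. It depends on $8M$ sites:

- four *private* sites $(2k,\pm1,\pm1)$ around each center $(2k,0,0)$;
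- a *shared* square $(2k+1,\pm1,0),\ (2k+1,0,\pm1)$ between consecutive centers.

Each of these sites is fixed by a coordinate reflection that preserves the row and exchanges the two types of tetrahedra. As before, $F$ is balanced and log-supermodular.

To sum $F$, restore the occupations of the centers. Each triple $t_s$ consists of one private site and one edge of a shared square. The edges of a square fall into two opposite pairs, according to the sign of $s_2s_3$. Once $\eta(c)$ is fixed, each private site belongs to exactly one triple that contributes. Summing over the private sites leaves the following edge weights, where $\eta,\eta'$ are the occupations of the ends of the edge.

- An occupied center puts the weight $2+\eta\eta'$ on the $+$ edges of the square to its right and on the $-$ edges of the square to its left.
- An empty center puts the weight $2+(1-\eta)(1-\eta')$ on the $-$ edges to its right and on the $+$ edges to its left.

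If two consecutive centers have equal occupations, each edge of their square is weighted once. The sum over the square is then
$$\operatorname{Tr}\begin{pmatrix}2&2\\2&3\end{pmatrix}^4=433.$$
If their occupations differ, two opposite edges carry both weights, and the sum is $(6+4+4+6)^2=400$. Hence
$$\sum F=\operatorname{Tr}\begin{pmatrix}433&400\\400&433\end{pmatrix}^M\ge833^M,\qquad\langle F\rangle\ge\Big(\frac{833}{256}\Big)^M.$$

Equation (6), with one factor per row, now gives
$$4Y_M\ge Z_3\ge2^{3M^3/4}\Big(\frac{833}{256}\Big)^{M^3/4}=\Big(\frac{833}{32}\Big)^{M^3/4}.$$
This is the lower bound of Eq. (2), and the proofs are complete.

### E. Numerical data

This subsection is not rigorous. It uses only arithmetic on the size-dependent entropies tabulated in Ref. [4].

The fit adopted there for $\sigma_{free}(p)$ contains the term $-0.052\log(p)/p$. Equation (3) shows that the asymptotic coefficient of such a term must vanish. It is then natural to assume that the total entropy $S(p)$ consists of volume, surface, edge and corner terms, with a small remainder. The last three terms cancel in the third difference
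$$\Delta=S(p+3q)-3S(p+2q)+3S(p+q)-S(p).$$
The estimate of $\sigma_{free}$ is $\Delta/16q^3$. The same procedure for the dodecahedron gives the estimate $\Delta/24q^3$ of $\sigma_{fixed}$, although no theorem fixes the form of the corrections in that case.

| Sides used | $\sigma_{free}$ | $\sigma_{fixed}$ |
|---|---|---|
| 1, 4, 7, 10 | 0.2081(4) | 0.1453(3) |
| 2, 4, 6, 8 | 0.2081(6) | see text |
| 3, 5, 7, 9 | 0.2078(9) | 0.1452(4) |
| 4, 6, 8, 10 | 0.2078(12) | see text |

*Table I. Third-difference estimates. Parentheses combine the uncertainties of Ref. [4] in quadrature and do not include systematic errors.*

The published fixed-boundary entry at $p=8$ departs visibly from the trend of its neighbors. The two estimates that use it, $0.1431$ and $0.1517$, disagree with each other, and we discard them. The remaining values are stable and indicate
$$\sigma_{free}\simeq0.208,\qquad\sigma_{free}/\sigma_{fixed}\simeq1.43.$$

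## IV. Discussion

Equation (2) determines the free-boundary entropy to within 3% of $0.2097$, without simulation or extrapolation. Equation (3) shows that every $\sigma_{free}(p)$ is a lower bound on the limit. It also shows that the strain-free boundary costs at most a constant entropy per unit area, so there is no penetration depth growing like $\log p$ of the kind proposed in Ref. [4].

Every octahedral tiling is also a tiling of the dodecahedron, and $|O_p|/p^3\to2/3$. Therefore
$$\sigma_{fixed}\ge\tfrac23\sigma_{free}>0.1358.$$
In the language of Ref. [9], the base-two logarithm of the number of antichains in $[p]^4$ is asymptotically at least $1.175$ times the size of the middle level, in place of $1.0625$.

Conversely, a ratio of exactly $3/2$ would force $\sigma_{fixed}\le\frac12\log\frac43=0.14384\ldots$ This is a test of the arctic octahedron conjecture that needs no free-boundary simulation. The fixed-boundary estimates of Table I lie above this threshold.

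Our results have two limits. First, the interval (2) still contains $0.214$, and the constant in Eq. (3) is too large to constrain sizes $p\le10$. The revised value $0.208$ therefore rests on extrapolation. Second, we have not determined the ratio $\sigma_{free}/\sigma_{fixed}$ rigorously.

Both sides of Eq. (2) can be refined by the same method. Larger groups of centers can be merged in the lower bound, and Eq. (8) holds for every sublattice. Quotients by vectors longer than $(1,1,-1,-1)$, such as $(3,-1,-1,-1)$ or $(2,2,-2,-2)$, are still two-dimensional models, and certified transfer-matrix bounds on their entropies would be upper bounds on $\sigma_{free}$.

## References

[1] V. Elser, Phys. Rev. Lett. **54**, 1730 (1985); C. L. Henley, in *Quasicrystals: The State of the Art* (World Scientific, 1991).

[2] H. Cohn, M. Larsen and J. Propp, New York J. Math. **4**, 137 (1998).

[3] J. Linde, C. Moore and M. G. Nordahl, Discrete Math. Theor. Comput. Sci. Proc. **AA**, 23 (2001).

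[4] M. Widom, R. Mosseri, N. Destainville and F. Bailly, J. Stat. Phys. **109**, 945 (2002); cond-mat/0201309.

[5] S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).

[6] P. Lammers, *A generalisation of the honeycomb dimer model to higher dimensions*, arXiv:1905.13216.

[7] J. Kalita and L. Rolen, *Logarithmic asymptotics for higher-dimensional partitions*, arXiv:2612.20968.

[8] N. Destainville, M. Widom, R. Mosseri and F. Bailly, *Random tilings of high symmetry: I. Mean-field theory*, cond-mat/0310514.

[9] R. Ashkenazi, *Counting antichains in $[t]^n$ by flux, for large $t$*, arXiv:2612.40703.

[10] N. Ruozzi, *The Bethe partition function of log-supermodular graphical models*, Adv. Neural Inf. Process. Syst. **25** (2012); arXiv:1202.6035.

[11] P. O. Vontobel, IEEE Trans. Inf. Theory **59**, 6018 (2013).

[12] P. Csikvári, J. Eur. Math. Soc. **19**, 1811 (2017).

[13] N. J. Calkin and H. S. Wilf, SIAM J. Discrete Math. **11**, 54 (1998).

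[14] E. H. Lieb, Phys. Rev. **162**, 162 (1967).

[15] L. Pauling, J. Am. Chem. Soc. **57**, 2680 (1935).

[16] R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete **43**, 183 (1978).

[17] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).

[18] K. Murota, *Discrete Convex Analysis* (SIAM, 2003).

[19] M. Jenssen, J. Park and M. Sarantis, *On the number of antichains in $\{0,1,2\}^n$*, arXiv:2601.07650.
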